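\documentclass[11pt,letterpaper]{article}
\usepackage[left=1.15in,right=1.15in,top=.85in,bottom=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\title{Sharp growth and decay in the Berger--Coburn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Looi showed that boundedness of a Toeplitz operator $T_g$ on the Bargmann--Fock space over $\C^n$ neither implies nor follows from boundedness of the heat transform $g^{(1/4)}$, contrary to a conjecture of Berger and Coburn. We find the optimal replacement for each implication. If $T_g$ is bounded, with essential norm $\|T_g\|_e$, then $\limsup|z|^{-2n}|g^{(1/4)}(z)|\le\|T_g\|_e/(3^nn!)$, and this constant is attained. More generally, we find the largest growth compatible with given bounds on sums of singular values. Conversely, $T_g$ is bounded if $g^{(1/4)}=O(|z|^{-n})$, and no slower rate suffices. We characterize all temperate majorants of $g^{(1/4)}$ that force boundedness or compactness. For radial symbols, we prove the conjecture and its compactness analogue under the growth bound $Ce^{C|z|^{2/3}}$, and show that both directions fail at every faster rate.
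\end{abstract}

\section{Introduction}
The Berger--Coburn problem asks what the heat transform of a symbol at time $\tfrac14$ says about its Toeplitz operator on Bargmann--Fock space. Berger and Coburn~\cite[\S6]{BC94} conjectured that either both are bounded or neither is. Bauer, Coburn, and Isralowitz~\cite[Conjecture~2]{BCI} made the corresponding conjecture for compactness. Looi~\cite{Looi} disproved both implications of both conjectures, and Virtanen~\cite{Virtanen} gave further counterexamples. We determine how large the failure can be. In complex dimension $n$, as $|z|\to\infty$,
\[
\begin{aligned}
g^{(1/4)}=O(|z|^{-n})&\ \Longrightarrow\ T_g\text{ is bounded}\ \Longrightarrow\ g^{(1/4)}=O(|z|^{2n}),\\
g^{(1/4)}=o(|z|^{-n})&\ \Longrightarrow\ T_g\text{ is compact}\ \Longrightarrow\ g^{(1/4)}=o(|z|^{2n}).
\end{aligned}
\]
These implications hold for the full class of symbols in the conjectures, and none of the four rates can be improved.

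We use the normalization of~\cite{BC94,Looi}. Let $dv$ be Lebesgue measure on $\C^n$, and put $dV=(2\pi)^{-n}dv$ and $d\mu=e^{-|z|^2/2}dV$. The Fock space $F^2$ consists of the entire functions in $L^2(d\mu)$, and $P$ is the orthogonal projection onto it. Its reproducing kernels are $K_a(z)=e^{z\cdot\overline a/2}$, and $k_a=e^{-|a|^2/4}K_a$ has norm one. A measurable symbol $g$ is \emph{admissible} if $gk_a\in L^2(d\mu)$ for all $a$. Then $T_gf=P(gf)$ is defined whenever $f\in F^2$ and $gf\in L^2(d\mu)$. We call $T_g$ bounded if it has a bounded extension to $F^2$, which we also denote by $T_g$. The endpoint heat transform of $g$ is the continuous function
\[
g^{(1/4)}(z)=\pi^{-n}\int_{\C^n}g(w)e^{-|w-z|^2}\,dv(w).
\]

We write $\mathcal S_p$ for the Schatten classes and $\mathcal S_\infty$ for the compact operators. For a bounded operator $T$ and $t>0$, put
\[
\Sigma(T;t)=\inf\{\|A\|_{\mathcal S_1}+t\|B\|:\ T=A+B\}.
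\]
When $T$ is compact and $t$ is an integer, this is the sum of the $t$ largest singular values. The function $\Sigma(T;\cdot)$ is concave and nondecreasing, and $\Sigma(T;t)/t$ tends to the essential norm $\|T\|_e$ as $t\to\infty$. The number of singular values that affect $g^{(1/4)}(z)$ turns out to be
\[
N(z)=\frac{|z|^{2n}}{6^n\,n!}.
\]

\begin{theorem}\label{thm:growth}
Let $n\ge1$.
\begin{enumerate}
\item If $g$ is admissible and $T_g$ is bounded, then
\[
|g^{(1/4)}(z)|\le(2^n+o(1))\,\Sigma\big(T_g;N(z)\big)\qquad(|z|\to\infty).
\]
In particular,
\begin{equation}\label{eq:sharp}
\limsup_{|z|\to\infty}\frac{|g^{(1/4)}(z)|}{|z|^{2n}}\le\frac{\|T_g\|_e}{3^n\,n!}.
\end{equation}
\item Let $\Psi:[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded, with $\Psi(0)=0$, and let $\Omega\subset\C^n$ be unbounded. There are a smooth real admissible symbol $g$ and points $z_m\in\Omega$ tending to infinity such that $T_g$ is bounded and
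\[
\Sigma(T_g;t)\le\Psi(t)+1\quad(t>0),\qquad
g^{(1/4)}(z_m)=(2^n+o(1))\,\Psi\big(N(z_m)\big).
\]
\end{enumerate}
\end{theorem}

The choice $\Psi(t)=t$ gives equality in \eqref{eq:sharp} with $\|T_g\|_e=1$. Other choices give the exact rate in each Schatten class. For Hilbert--Schmidt operators, the class treated in~\cite{Looi}, it is $o(|z|^n)$.

\begin{corollary}\label{cor:schatten}
Let $1<p\le\infty$. If $g$ is admissible and $T_g\in\mathcal S_p$, then $g^{(1/4)}=o(|z|^{2n(1-1/p)})$. For every positive function $\varepsilon$ tending to zero at infinity, there is a smooth real admissible $g$ with $T_g\in\mathcal S_p$ and $g^{(1/4)}\ne O(\varepsilon(z)|z|^{2n(1-1/p)})$.
\end{corollary}

For the converse implication, define
\[
I(f)=\limsup_{R\to\infty}\Big(\int_{R\le|z|\le2R}|f|^2\,dv\Big)^{1/2}\in[0,\infty].
\]
A positive continuous function $W$ on $\C^n$ is \emph{temperate} if there are $C,\gamma>0$ such that $W(z+u)\le C(1+|u|)^\gamma W(z)$ for all $z,u$.

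\begin{theorem}\label{thm:decay}
Let $n\ge1$.
\begin{enumerate}
\item If $g$ is admissible and $I(g^{(1/4)})<\infty$, then $T_g$ is bounded and $\|T_g\|_e\le C_nI(g^{(1/4)})$.
\item For every temperate $W$ there are $c>0$ and a smooth real admissible symbol $h$ with
\[
|h^{(1/4)}|\le W,\qquad\limsup_{|a|\to\infty}\|T_hk_a\|\ge c\,I(W).
\]
\end{enumerate}
Thus the condition $|g^{(1/4)}|\le W$ forces boundedness exactly when $I(W)<\infty$, and compactness exactly when $I(W)=0$.
\end{theorem}

For example, $(1+|z|)^{-n}$ forces boundedness but not compactness. If $\omega\ge1$ tends to infinity, however slowly, then $\omega(z)(1+|z|)^{-n}$ does not force boundedness. To see this, apply (ii) after replacing $\omega$ by its Lipschitz minorant $\inf_u(\omega(u)+|z-u|)$. We do not determine the best constant $C_n$ in (i).

For radial symbols the original conjectures are true up to a precise rate of growth.

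\begin{theorem}\label{thm:radial}
Let $n\ge1$.
\begin{enumerate}
\item Suppose that $g$ is radial and $|g(z)|\le Ce^{C|z|^{2/3}}$ for some $C$. Then $T_g$ is bounded if and only if $g^{(1/4)}$ is bounded, and $T_g$ is compact if and only if $g^{(1/4)}\in C_0(\C^n)$.
\item Let $\omega:[0,\infty)\to[0,\infty)$ tend to infinity. There are smooth real radial admissible symbols $g,h$, bounded in modulus by $\exp(\omega(|z|)|z|^{2/3})$, such that $T_g$ is compact and $g^{(1/4)}$ is unbounded, while $h^{(1/4)}\in C_0(\C^n)$ and $T_h$ is unbounded.
\end{enumerate}
\end{theorem}

\subsection*{Earlier work on the endpoint problem}
Berger and Coburn~\cite[Theorems~11 and~12]{BC94} bounded the heat transforms at times $\frac14<t<1$ by $\|T_g\|$, and bounded $\|T_g\|$ by the heat transform at any time $0<t<\frac14$. Their conjecture is true for nonnegative symbols~\cite{BC94}, for $\mathrm{BMO}^1$ symbols~\cite{BCI}, and for the exponentials of quadratic polynomials considered in~\cite{CHS,Xiong}. Grudsky and Vasilevski~\cite{GV} studied radial symbols through their eigenvalues. Jotsaroop and Thangavelu~\cite{JT} proved boundedness for radial symbols under a decay assumption on $g^{(1/4)}$.

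The closest results are those of Looi and Virtanen. Looi~\cite[Theorem~1.1]{Looi} constructed a Hilbert--Schmidt $T_g$ with $g^{(1/4)}$ unbounded, and a symbol $h$ with $h^{(1/4)}\in C_0$ and $\sup_a\|T_hk_a\|=\infty$. Virtanen~\cite[Theorem~1.1]{Virtanen} proved the sharp bound $\|g^{(1/4)}\|_\infty\le2^n\|T_g\|_{\mathcal S_1}$ and showed that $g^{(1/4)}$ can be unbounded when $T_g\in\bigcap_{p>1}\mathcal S_p$. He also gave a counterexample to the converse, and proved that $T_g\in\mathcal S_2$ if and only if $g^{(1/4)}\in L^2(dv)$. These counterexamples translate a fixed symbol until its weighted norms are negligible, and they come with no rate of growth or decay.

\subsection*{Idea of the proofs}
We ask which pairs of kernels $k_{x-y}$, $k_{x+y}$ a bounded Toeplitz operator can connect. The answer is the cone $|y|\le|x|/\sqrt3$. Outside it, the matrix coefficients of $T_g$ have Gaussian decay. Inside any smaller cone, the rank one operator formed from the two kernels is exponentially close to a Toeplitz operator with a symbol of admissible size. Both facts come from one family of holomorphic curves. The number $\sqrt3$ can be seen in an example. The rotation $f\mapsto f(e^{i\vartheta}\,\cdot)$ is a multiple of the Toeplitz operator with symbol $\exp((1-e^{-i\vartheta})|z|^2/2)$, which is admissible only when $\cos\vartheta>\frac12$. It connects the pairs with $|y|=|x|\,|\tan(\vartheta/2)|$.

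The value $g^{(1/4)}(z)$ is obtained by pairing $T_g$ with the reflection about $z$. The cone confines this pairing to a ball of radius $|z|/\sqrt3$, whose $V$-measure is $N(z)$. It also makes $T_g$ almost block diagonal with respect to dyadic annuli, which leads to Theorem~\ref{thm:decay}. For radial symbols, the passage from eigenvalues to $g^{(1/4)}$ becomes the Fourier multiplier $e^{i\xi^3/12}$ after rescaling. This multiplier is bounded on $L^\infty$ for each bounded range of frequencies, but not uniformly. A bounded range corresponds to symbols of size $e^{C|z|^{2/3}}$.

Several ingredients come from earlier work. Summing distant blocks, and spreading one vector of a rank one operator over many translates, are ideas of Looi~\cite{Looi}. Truncated reflections are used as test operators by Virtanen~\cite{Virtanen}. Our Phragm\'en--Lindel\"of argument is akin to Vemuri's for the Bargmann transform~\cite{Vemuri}, and our approximation formula is of Carleman type~\cite{Aizenberg}. The Airy scaling of Wigner functions is classical~\cite{Berry}. Lemma~\ref{lem:tauber} uses a standard doubling and rescaling argument, as in~\cite{PQS}.

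\section{The cone of a Toeplitz operator}\label{sec:cone}
Inner products are linear in the first variable, and $(f\otimes h)u=(u,h)f$. We put $[x,y]=\operatorname{Im}(x\cdot\overline y)$, and use the unitaries $U_af(z)=k_a(z)f(z-a)$ and $Jf(z)=f(-z)$. Recall that $|(k_a,k_b)|=e^{-|a-b|^2/4}$ and that $\int k_a\otimes k_a\,dV(a)$ is the identity in the weak sense.

A bounded operator $X$ that agrees with $T_g$ on all kernels is an extension of $T_g$, as observed in the proof of~\cite[Lemma~2.3]{Looi}. Indeed, $X^*k_b=P(\overline gk_b)$, so $(Xf,k_b)=(gf,k_b)$ for every $f$ in the domain of $T_g$.

\subsection*{Matrix coefficients and Weyl symbols}
For $x,y\in\C^n$ and an admissible $g$, define
\[
Q(x,y)=e^{i[x,y]}\,k_{x-y}\otimes k_{x+y},\qquad
M_g(x,y)=e^{i[x,y]}\,(T_gk_{x-y},k_{x+y}).
\]
Then $Q(x,y)=U_x(k_{-y}\otimes k_y)U_x^*$ and $Q(x,y)^*=Q(x,-y)$. If $T_g$ is bounded, then $M_g(x,y)=\tr(T_gQ(x,y))$.

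The Weyl symbol of $A\in\mathcal S_1$ is given by the Grossmann--Royer formula $\sigma_A(z)=2^n\tr(AU_zJU_z^*)$; see~\cite{Virtanen}. Directly from this formula,
\begin{equation}\label{eq:weyl}
\|\sigma_A\|_\infty\le2^n\|A\|_{\mathcal S_1},\qquad
\sigma_{Q(x,y)}(z)=2^ne^{-|z-x|^2-2i[z-x,y]}.
\end{equation}
For bounded $f$ with compact support, $T_f=\int f(w)Q(w,0)\,dV(w)$, and therefore $\sigma_{T_f}=f^{(1/4)}$.

\begin{lemma}\label{lem:formulas}
If $g$ is admissible, then
\begin{gather}
|M_g(x,y)|\le\|g\|_{L^2(d\mu)}\,e^{(|x|^2-|y|^2)/2},\label{eq:apriori}\\
g^{(1/4)}(x)=2^n\int M_g(x,y)\,dV(y),\label{eq:heat-from-M}\\
M_g(x,y)=2^n\int g^{(1/4)}(x+w)\,e^{-|w|^2-2i[w,y]}\,dV(w).\label{eq:M-from-heat}
\end{gather}
\end{lemma}

\begin{proof}
Writing out the kernels gives
\begin{equation}\label{eq:M}
M_g(x,y)=e^{-|y|^2/2}\int g(x+u)\,e^{-|u|^2/2-i[u,y]}\,dV(u).
\end{equation}
By Cauchy--Schwarz,
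\[
\int|g(x+u)|e^{-|u|^2/2}dV(u)=e^{-|x|^2/2}\int|g(w)|e^{\operatorname{Re}(w\cdot\overline x)}d\mu(w)\le\|g\|_{L^2(d\mu)}e^{|x|^2/2}.
\]
This proves \eqref{eq:apriori} and justifies Fubini's theorem in the next two steps. We obtain \eqref{eq:heat-from-M} by integrating \eqref{eq:M} in $y$, since $\int e^{-|y|^2/2-i[u,y]}dV(y)=e^{-|u|^2/2}$. For \eqref{eq:M-from-heat}, insert the definition of $g^{(1/4)}$ on the right, use $|u-w|^2+|w|^2=2|w-u/2|^2+|u|^2/2$, and integrate in $w$. The result is \eqref{eq:M}.
\end{proof}

\subsection*{A family of holomorphic curves}
The \emph{radius} $\rho$ and the \emph{angle} $\theta\in[0,\pi/2]$ of a pair $(x,y)\ne(0,0)$ are defined by $|x|=\rho\cos\theta$ and $|y|=\rho\sin\theta$. The cone described in the introduction is $\theta\le\pi/6$.

\begin{lemma}\label{lem:curve}
Let $(x,y)$ have radius $\rho$ and angle $\theta$, and let $\alpha\in\R$. There are pairs $(x_\tau,y_\tau)$ and scalars $c(\tau)$, defined for $\tau=s+it\in\C$, with the following properties.
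\begin{enumerate}
\item $(x_{i\theta},y_{i\theta})=(x,y)$. For $0\le t\le\pi/2$, the pair $(x_\tau,y_\tau)$ has angle $t$. Its radius $\rho_s$ depends only on $s$, and $e^{-|s|}\rho\le\rho_s\le e^{|s|}\rho$.
\item $|c(\tau)|=\exp(\rho_s^2\sin^2(t-\alpha))$.
\item $c(\tau)Q(x_\tau,y_\tau)$ is entire with values in $\mathcal S_1$, and $c(\tau)M_g(x_\tau,y_\tau)$ is entire for every admissible $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose unit vectors $e_1,e_2$ with $x=\rho\cos\theta\,e_1$ and $y=i\rho\sin\theta\,e_2$, and put $u_\pm=\rho(e_1\pm e_2)/2$. Then $\operatorname{Re}(u_+\cdot\overline{u_-})=0$ and $|u_+|^2+|u_-|^2=\rho^2$. Define
\[
x_\tau=\cos t\,(e^su_++e^{-s}u_-),\qquad y_\tau=i\sin t\,(e^su_+-e^{-s}u_-).
\]
Property (i) holds with $\rho_s^2=e^{2s}|u_+|^2+e^{-2s}|u_-|^2$. Next put
\[
q(\tau)=e^\tau u_++e^{-\tau}u_-,\qquad
H(\tau)=\tfrac12\big(|u_+|^2e^{2(\tau-i\alpha)}+|u_-|^2e^{-2(\tau-i\alpha)}\big).
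\]
Since $x_\tau+y_\tau=q(\tau)$ and $x_\tau-y_\tau=q(\overline\tau)$, we can define $c(\tau)$ by
\[
c(\tau)Q(x_\tau,y_\tau)=e^{-H(\tau)}K_{q(\overline\tau)}\otimes K_{q(\tau)}.
\]
The right side is entire because $a\mapsto K_a$ is antiholomorphic. So is
\[
c(\tau)M_g(x_\tau,y_\tau)=e^{-H(\tau)}\int gK_{q(\overline\tau)}\overline{K_{q(\tau)}}\,d\mu.
\]
Finally, $\|K_{q(\overline\tau)}\|\,\|K_{q(\tau)}\|=e^{\rho_s^2/2}$ and $\operatorname{Re}H(\tau)=\frac12\rho_s^2\cos2(t-\alpha)$, which gives (ii).
\end{proof}

\subsection*{Decay outside the cone}
\begin{proposition}\label{prop:outside}
Suppose that $g$ is admissible and $M_g$ is bounded. With $\Lambda=\max\{\|M_g\|_\infty,\|g\|_{L^2(d\mu)}\}$, we have
\[
|M_g(x,y)|\le\Lambda\exp\Big(-\frac14\Big(|y|-\frac{|x|}{\sqrt3}\Big)^2\Big)\qquad\text{for }|y|>\frac{|x|}{\sqrt3}.
\]
\end{proposition}

\begin{proof}
The exponent equals $-\frac13\rho^2\sin^2(\theta-\pi/6)$, which is at least $-\rho^2/4$. For $\theta\ge\pi/3$, \eqref{eq:apriori} gives
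\begin{equation}\label{eq:edge}
|M_g(x,y)|\le\Lambda e^{-\rho^2/4},
\end{equation}
and this suffices.

For $\pi/6<\theta<\pi/3$, apply Lemma~\ref{lem:curve} with $\alpha=\pi/6$, and consider $F(\tau)=c(\tau)M_g(x_\tau,y_\tau)$ on the strip $\pi/6\le t\le\pi/3$. On the lower edge $|c|=1$, so $|F|\le\Lambda$. On the upper edge $|c|=e^{\rho_s^2/4}$, so $|F|\le\Lambda$ by \eqref{eq:edge}. Throughout the strip, $|F|\le\Lambda\exp(\rho^2e^{2|s|})$. The width of the strip is less than $\pi/2$, so the Phragm\'en--Lindel\"of principle gives $|F|\le\Lambda$ in it. At $\tau=i\theta$ this says that $|M_g(x,y)|\le\Lambda e^{-\rho^2\sin^2(\theta-\pi/6)}$.
\end{proof}

\subsection*{Blocks inside the cone}
A \emph{block of angle $\beta$ and scale $R$} is an operator $A=\int Q(x,y)\,d\kappa(x,y)$, where $\kappa$ is a finite complex measure on the set $\{\theta\le\beta,\ R\le\rho\le4R\}$. We call the total variation $\|\kappa\|$ its \emph{mass}.

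\begin{proposition}\label{prop:inside}
Let $0<\beta<\alpha<\pi/6$, and let
\[
\delta=\tfrac12\sin^2(\alpha-\beta),\qquad L\ge\frac{2\sin^2\alpha}{\delta\cos3\alpha}.
\]
For every block $A$ of angle $\beta$ and scale $R$ there is $f\in C_c^\infty(\C^n)$, supported in $\{R/L-1\le|z|\le4LR+1\}$, such that
\[
\|T_f-A\|_{\mathcal S_1}\le\eta,\qquad|f(z)|\le\eta\,e^{(|z|+1)^2\sin^2\alpha},\qquad\eta=C\|\kappa\|e^{-\delta R^2/2}.
\]
Here $C$ depends only on $n$ and $L$. If $A$ is self-adjoint, $f$ can be taken real. If $A$ also commutes with the action of the unitary group of $\C^n$, then $f$ can be taken real and radial.
\end{proposition}

\begin{proof}
The map $Q$ is continuous in trace norm. Hence $A$ is a limit in $\mathcal S_1$ of blocks given by finitely supported measures of no larger mass. It is therefore enough to treat $A=Q(x,y)$ with $\theta\le\beta$ and $R\le\rho\le4R$.

We first find a measure that serves as a symbol. With the notation of Lemma~\ref{lem:curve}, put
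\[
F(\tau)=e^{-\delta\rho^2\cosh3\tau}\,c(\tau)\,Q(x_\tau,y_\tau),\qquad0\le t\le\alpha.
\]
Then
\[
\log\|F(\tau)\|_{\mathcal S_1}=\rho_s^2\sin^2(t-\alpha)-\delta\rho^2\cosh3s\,\cos3t.
\]
This is nonpositive when $t=\alpha$. Throughout the strip it is at most $\rho^2e^{2|s|}(\sin^2\alpha-\frac12\delta e^{|s|}\cos3\alpha)$, which is nonpositive when $e^{|s|}\ge L$. In particular $F$ is bounded, so $F(i\theta)$ is the integral of its boundary values against harmonic measure. The boundary values have trace norm at most one, except on the real segment $|s|\le\log L$. On that segment $F(s)$ is a multiple of $Q(w,0)$, where $w=x_s$ and $\rho/L\le|w|\le L\rho$. The coefficient has modulus at most $e^{|w|^2\sin^2\alpha}$.

On the other hand, $F(i\theta)$ is a multiple of $Q(x,y)$ whose coefficient has modulus at least $e^{\rho^2(\sin^2(\alpha-\beta)-\delta)}=e^{\delta\rho^2}$. We divide by this coefficient and keep the part of the boundary integral over the segment. This gives a measure $\nu$ on $\{\rho/L\le|w|\le L\rho\}$ with
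\begin{equation}\label{eq:nu}
\Big\|Q(x,y)-\int Q(w,0)\,d\nu(w)\Big\|_{\mathcal S_1}\le e^{-\delta\rho^2},\qquad
\int e^{-|w|^2\sin^2\alpha}\,d|\nu|(w)\le e^{-\delta\rho^2}.
\end{equation}

We now smooth $\nu$. Fix an integer $j\ge2nL^3$. Choose a smooth $\chi$ supported in the unit ball, with $\int\chi\,dV=1$ and with vanishing moments of orders $1,\dots,j-1$. Put
\[
\epsilon=e^{-\delta\rho^2/(4n)},\qquad f(z)=\epsilon^{-2n}\int\chi\Big(\frac{z-w}\epsilon\Big)\,d\nu(w).
\]
The support condition is clear, and the bound for $|f|$ follows from \eqref{eq:nu}. The map $u\mapsto Q(u,0)$ is smooth in trace norm, and $Q(w+u,0)=U_wQ(u,0)U_w^*$. Taylor's formula therefore gives
\[
\Big\|T_f-\int Q(w,0)\,d\nu(w)\Big\|_{\mathcal S_1}\le C\epsilon^j\|\nu\|\le C\epsilon^je^{L^2\rho^2\sin^2\alpha}e^{-\delta\rho^2}\le Ce^{-\delta\rho^2}.
\]
In the last step we used $\sin^2\alpha\le\delta L/2$. The final assertions follow by taking the real part of $f$ and averaging over the unitary group.
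\end{proof}

\subsection*{A summation lemma}
\begin{lemma}\label{lem:sum}
Let $\gamma>0$ and $\beta_m\in(0,\pi/6)$ for $m\ge1$. There are numbers $R_m^*$ with the following property. Suppose that $A_m$ is a self-adjoint block of angle $\beta_m$, scale $R_m\ge R_m^*$ and mass at most $R_m^\gamma$. Then there are a smooth real admissible symbol $g$ and an operator $E$ with $\|E\|_{\mathcal S_1}\le1$ such that, for all $a,z\in\C^n$,
\[
T_gk_a=Ek_a+\sum_mA_mk_a,\qquad
\Big|g^{(1/4)}(z)-\sum_m\sigma_{A_m}(z)\Big|\le(1+|z|)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Fix $m$ and $\alpha\in(\beta_m,\pi/6)$, and let $f_m$ be the real symbol that Proposition~\ref{prop:inside} assigns to $A_m$. As $R_m\to\infty$, the error $\eta$ decays faster than every power of $R_m$, and the support of $f_m$ moves to infinity. Since $\sin^2\alpha<\frac14$, for large $R_m$ we have
\[
\supp f_m\subset\{|z|\ge m\},\quad|f_m(z)|\le2^{-m}e^{|z|^2/4-|z|^{3/2}},\quad\|T_{f_m}-A_m\|_{\mathcal S_1}\le2^{-m}.
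\]
For large $R_m$ we also have $|f_m^{(1/4)}(z)-\sigma_{A_m}(z)|\le2^{-m}(1+|z|)^{-\gamma}$. Indeed, by \eqref{eq:weyl} the left side is at most $2^n\eta$, which suffices for $|z|\le R_m^2$. For $|z|>R_m^2$, the support of $f_m$ and the points $x$ occurring in $A_m$ lie in $B(0,|z|/2)$. Moreover $\|f_m\|_{L^1}\le e^{C_mR_m^2}$. Both terms are then $O(e^{C_m|z|-|z|^2/4})$. The required size of $R_m$ depends only on $n,\gamma,m,\beta_m$, and this defines $R_m^*$.

The sum $g=\sum f_m$ is locally finite, and $\sum|f_m|$ is bounded by the admissible function $e^{|z|^2/4-|z|^{3/2}}$. Dominated convergence gives $T_gk_a=\sum T_{f_m}k_a$ and $g^{(1/4)}=\sum f_m^{(1/4)}$. We take $E=\sum(T_{f_m}-A_m)$.
\end{proof}

\section{The sharp forward implication}
The upper bound and the examples both use the truncated reflection
\[
B_{z,r}=\int_{|y|\le r}Q(z,y)\,dV(y).
\]
It is self-adjoint, and its trace norm is at most $V(B(0,r))=r^{2n}/(2^nn!)$. At $r=|z|/\sqrt3$ this number is $N(z)$. Since $|(f,k_w)|^2\,dV(w)=|f(w)|^2\,d\mu(w)$, Cauchy--Schwarz gives
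\begin{equation}\label{eq:local}
|(B_{z,r}f,h)|\le\Big(\int_{B(z,r)}|f|^2d\mu\Big)^{1/2}\Big(\int_{B(z,r)}|h|^2d\mu\Big)^{1/2}\qquad(f,h\in F^2).
\end{equation}
In particular $\|B_{z,r}\|\le1$.

\subsection*{The upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:growth}\,\textup{(i)}]
If $T_g=0$, then $g^{(1/4)}=0$ by \eqref{eq:heat-from-M}. Otherwise, put $r=|z|/\sqrt3+|z|^{1/2}$ and $t=r^{2n}/(2^nn!)$. By \eqref{eq:heat-from-M},
\[
g^{(1/4)}(z)=2^n\tr(T_gB_{z,r})+2^n\int_{|y|>r}M_g(z,y)\,dV(y).
\]
Since $|M_g|\le\|T_g\|$, Proposition~\ref{prop:outside} shows that the integral tends to zero as $|z|\to\infty$. For any decomposition $T_g=A+B$ we have $|\tr(T_gB_{z,r})|\le\|A\|_{\mathcal S_1}+t\|B\|$. Hence
\[
|g^{(1/4)}(z)|\le2^n\,\Sigma(T_g;t)+o(1).
\]
Now $t/N(z)\to1$, so concavity gives $\Sigma(T_g;t)\le(1+o(1))\Sigma(T_g;N(z))$. The additive error can be absorbed because $\Sigma(T_g;N(z))\ge\|T_g\|>0$ once $N(z)\ge1$. Dividing by $|z|^{2n}$ gives \eqref{eq:sharp}.
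\end{proof}

\subsection*{Symbols of maximal growth}
\begin{proof}[Proof of Theorem~\ref{thm:growth}\,\textup{(ii)}]
Fix positive $\beta_m$ increasing strictly to $\pi/6$, and take $R_m^*$ from Lemma~\ref{lem:sum} with $\gamma=2n+2$. For points $z_m\in\Omega$ we write
\[
R_m=|z_m|,\quad r_m=R_m\tan\beta_m,\quad V_m=\frac{r_m^{2n}}{2^nn!},\quad t_m=V_1+\dots+V_m,\quad t_0=0.
\]
The function $\Psi$ is unbounded and grows at most linearly. We can therefore choose the $z_m$ successively so that
\[
R_m\ge R_m^*,\qquad R_{m+1}\ge10R_m>0,\qquad m\Psi(t_{m-1})\le\Psi(V_m)\le R_m^\gamma.
\]
Put $B_m=B_{z_m,r_m}$ and $c_m=(\Psi(t_m)-\Psi(t_{m-1}))/V_m$. By concavity, the $c_m$ are nonincreasing and $\Psi$ is subadditive. Thus
\begin{equation}\label{eq:mass}
(1-1/m)\Psi(V_m)\le c_mV_m\le\Psi(V_m).
\end{equation}
The operator $A_m=c_mB_m$ is a self-adjoint block of angle $\beta_m$, scale $R_m$ and mass $c_mV_m\le R_m^\gamma$. Let $g$ and $E$ be given by Lemma~\ref{lem:sum}.

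The balls $B(z_m,r_m)$ are disjoint. By \eqref{eq:local}, for every bounded sequence $(d_m)$ the series $\sum d_mB_m$ converges weakly to an operator of norm at most $\sup|d_m|$. Hence $A=\sum A_m$ is bounded and $T_g=A+E$. For $t_{m-1}<t\le t_m$, the decomposition
\[
A=\sum_{j<m}(c_j-c_m)B_j+\sum_j\min\{c_j,c_m\}B_j
\]
gives
\[
\Sigma(A;t)\le\sum_{j<m}(c_j-c_m)V_j+c_mt=\Psi(t_{m-1})+c_m(t-t_{m-1})\le\Psi(t).
\]
Therefore $\Sigma(T_g;t)\le\Psi(t)+1$.

By \eqref{eq:weyl}, $\sigma_{A_m}(z_m)=2^nc_mV_m$. For $j\ne m$ we have $|z_m-z_j|\ge R_j/2$, so $|\sigma_{A_j}(z_m)|\le2^nR_j^\gamma e^{-R_j^2/4}$. Consequently $g^{(1/4)}(z_m)=2^nc_mV_m+O(1)$. Finally, $V_m/N(z_m)=(3\tan^2\beta_m)^n\to1$. Concavity and \eqref{eq:mass} now give $c_mV_m/\Psi(N(z_m))\to1$.
\end{proof}

At the cost of constant factors, $g^{(1/4)}$ can also be made nonnegative, as it is in~\cite{Looi}. In the definition of $B_m$, insert a factor $\Phi(y/r_m)$. Here $\Phi\ne0$ is continuous, positive definite and supported in the unit ball, with $0\le\Phi\le1$. Then $\sigma_{A_m}\ge0$ by \eqref{eq:weyl}. Adding a large multiple of $(1+|z|^2)^{-n-1}$ to $g$ dominates the error in Lemma~\ref{lem:sum}, and changes $T_g$ by a trace class operator.

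\begin{proof}[Proof of Corollary~\ref{cor:schatten}]
For $T\in\mathcal S_p$ and $F$ of finite rank, H\"older's inequality gives $\Sigma(T;t)\le\|F\|_{\mathcal S_1}+\lceil t\rceil^{1-1/p}\|T-F\|_{\mathcal S_p}$. Thus $\Sigma(T;t)=o(t^{1-1/p})$, and the upper bound follows from Theorem~\ref{thm:growth}(i).

For sharpness, choose points $\zeta_j$ such that $N_j=N(\zeta_j)$ is an integer, $N_j^{1-1/p}\ge4^j$ and $\varepsilon(\zeta_j)\le4^{-j}$. Apply Theorem~\ref{thm:growth}(ii) with
\[
\Omega=\{\zeta_j:j\ge1\},\qquad\Psi(t)=\sum_j2^{-j}N_j^{-1/p}\min\{t,N_j\}.
\]
The increments $\Psi(k)-\Psi(k-1)$ decrease to zero, so $T_g$ is compact. They also lie in $\ell^p$, so $T_g\in\mathcal S_p$ by weak majorization. For infinitely many $j$,
\[
g^{(1/4)}(\zeta_j)\ge\Psi(N_j)\ge2^{-j}N_j^{1-1/p}\ge2^j\varepsilon(\zeta_j)N(\zeta_j)^{1-1/p}.\qedhere
\]
\end{proof}

\section{The sharp converse implication}
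We first estimate $T_g$ by Hilbert--Schmidt norms on dyadic annuli. We then show that rank one blocks make this estimate sharp.

\subsection*{A sufficient condition}
\begin{proof}[Proof of Theorem~\ref{thm:decay}\,\textup{(i)}]
Write $a=g^{(1/4)}$. Since $a$ is continuous and $I(a)<\infty$, its $L^2$ norms on unit balls are uniformly bounded. By \eqref{eq:M-from-heat}, $M_g$ is bounded, so Proposition~\ref{prop:outside} applies.

Consider $\mathcal K(q,p)=(T_gk_p,k_q)$ as an integral kernel on $L^2(dV)$, and write $p=x-y$, $q=x+y$. Let $\mathcal K_j$ be its restriction to the set
\[
2^j\le|x|<2^{j+1},\qquad|y|\le\tfrac35|x|.
\]
Since $\frac35>1/\sqrt3$, Proposition~\ref{prop:outside} shows that $\mathcal K-\sum_{j\ge j_0}\mathcal K_j$ is square integrable for every $j_0$. It therefore defines a compact operator. Plancherel's theorem applied to \eqref{eq:M-from-heat} gives
\[
\int|M_g(x,y)|^2\,dv(y)=\int|a(x+w)|^2e^{-2|w|^2}\,dv(w).
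\]
Integrate this over $2^j\le|x|<2^{j+1}$. The part with $|w|>2^{j-1}$ tends to zero as $j\to\infty$. In the remaining part, $2^{j-1}\le|x+w|\le2^{j+2}$. Hence
\[
\limsup_{j\to\infty}\|\mathcal K_j\|_{\mathcal S_2}\le C_nI(a).
\]
Where $\mathcal K_j\ne0$, both $|p|$ and $|q|$ lie in $[\frac25\,2^j,\frac{16}5\,2^j)$. Each number belongs to at most three of these intervals, so Cauchy--Schwarz gives $\|\sum_{j\ge j_0}\mathcal K_j\|\le3\sup_{j\ge j_0}\|\mathcal K_j\|_{\mathcal S_2}$. Thus $\mathcal K$ defines a bounded operator of essential norm at most $3C_nI(a)$.

Let $\Theta:F^2\to L^2(dV)$ be the isometry $\Theta f(p)=(f,k_p)$, and put $X=\Theta^*\mathcal K\Theta$. For $z,w\in\C^n$,
\[
(Xk_z,k_w)=\iint(k_z,k_p)(T_gk_p,k_q)(k_q,k_w)\,dV(q)\,dV(p),
\]
and the integral converges absolutely. Integration in $q$ turns the last two factors into $(T_gk_p,k_w)=(k_p,T_{\overline g}k_w)$. Integration in $p$ then gives $(k_z,T_{\overline g}k_w)=(T_gk_z,k_w)$. Hence $X$ extends $T_g$.
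\end{proof}

\subsection*{Counterexamples under a given majorant}
\begin{proof}[Proof of Theorem~\ref{thm:decay}\,\textup{(ii)}]
Fix a lattice $\Gamma\subset\C^n$ of rank $2n$ with $\sum_{u\in\Gamma\setminus\{0\}}e^{-|u|^2}\le\frac12$. For large $z$, let $\Gamma_z=\{u\in\Gamma:|u|\le|z|/4\}$ and
\[
S(z)=\Big(\sum_{u\in\Gamma_z}W(z+u)^2\Big)^{1/2},\qquad
X_z=\sum_{u\in\Gamma_z}W(z+u)\,k_{z+2u}\otimes k_z.
\]
Since $W$ is temperate, $\int_{B(z,|z|/8)}W^2\,dv\le CS(z)^2$. Each annulus $R\le|z|\le2R$ is covered by a bounded number of these balls with centers in the annulus. Hence $\limsup_{|z|\to\infty}S(z)\ge cI(W)$ for some $c>0$.

By the choice of $\Gamma$ and Schur's test, the Gram matrix of the vectors $k_{z+2u}$ is within $\frac12$ of the identity. Therefore $\|X_zk_z\|\ge S(z)/2$. One of the operators $(X_z+X_z^*)/2$ and $(X_z-X_z^*)/(2i)$, which we call $A_z$, satisfies $\|A_zk_z\|\ge S(z)/4$.

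The pairs occurring in $A_z$ are $(x,y)=(z+u,\pm u)$. Thus $A_z$ is a self-adjoint block of scale $|z|/2$ and angle $\beta=\arctan\frac13<\pi/6$. Both $W$ and $1/W$ grow at most polynomially. We can therefore fix $\gamma$ so that $(1+|\zeta|)^{-\gamma}\le CW(\zeta)$ for all $\zeta$, and so that the mass of $A_z$ is at most $(|z|/2)^\gamma$ for large $z$. Choose $z_m$ with $|z_{m+1}|\ge10|z_m|$ along which $S$ tends to its upper limit. We take them far enough out that Lemma~\ref{lem:sum} applies to $A_m=A_{z_m}$. Let $g$ and $E$ be the resulting symbol and operator.

The points $z_m+u$, with $m\ge1$ and $u\in\Gamma_{z_m}$, are uniformly separated. Since $W$ is temperate, \eqref{eq:weyl} gives
\[
|g^{(1/4)}(\zeta)|\le(1+|\zeta|)^{-\gamma}+2^n\sum_m\sum_{u\in\Gamma_{z_m}}W(z_m+u)e^{-|\zeta-z_m-u|^2}\le C'W(\zeta).
\]
If $j\ne m$, every kernel occurring in $A_j$ is centered at distance at least $\frac25\max\{|z_j|,|z_m|\}$ from $z_m$. Hence $\sum_{j\ne m}\|A_jk_{z_m}\|\to0$. Also $Ek_{z_m}\to0$, because $E$ is compact and $k_{z_m}\to0$ weakly. It follows that $\|T_gk_{z_m}\|\ge S(z_m)/4-o(1)$, and we take $h=g/C'$.
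\end{proof}

\section{The threshold for radial symbols}
Let $P_k$ be the projection onto the homogeneous polynomials of degree $k$. Its rank is $n_k=\binom{k+n-1}{n-1}$. We put
\[
D=\sum_{k\ge0}(k+\tfrac n2)P_k,\qquad\nu_0=\sum_{k\ge0}n_k\delta_{k+n/2},\qquad d\nu_1=\frac{t^{n-1}\,dt}{(n-1)!}\quad(t>0).
\]
The measure $\nu_1$ is the image of $V$ under $z\mapsto|z|^2/2$.

All symbols in this section are radial and satisfy $|g(z)|\le Ce^{C|z|}$. We write $g(z)=G(|z|^2/2)$ and $g^{(1/4)}(z)=a(|z|^2/2)$. Integration in polar coordinates gives $T_gP_k=\lambda(k+\frac n2)P_k$, where
\begin{equation}\label{eq:lambda}
\lambda(\zeta)=\frac1{\Gamma(\zeta+\frac n2)}\int_0^\infty G(t)\,t^{\zeta+n/2-1}e^{-t}\,dt.
\end{equation}
By dominated convergence, $T_g$ can be applied termwise to the Taylor series of a kernel. Thus $T_g$ is bounded exactly when its eigenvalues are bounded, and compact exactly when they tend to zero.

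\subsection*{The Airy limit}
Let $\mathcal B$ be the space of functions $\phi(s)=\int\widehat\phi(\xi)e^{is\xi}\,d\xi$ with $\widehat\phi\in C_c^\infty(\R)$. For $\ell>0$ we write $\phi_{[\ell]}(t)=\phi((t-\ell^3)/\ell)$. If $\supp\widehat\phi\subset(-\pi\ell,\pi\ell)$, define $\mathcal A_\ell\phi\in\mathcal B$ by
\[
\widehat{\mathcal A_\ell\phi}(\xi')=\widehat\phi(\xi)\cos^{2-n}\Big(\frac\xi{2\ell}\Big)e^{i\ell^2(\xi'-\xi)},\qquad\xi'=2\ell\tan\frac\xi{2\ell}.
\]
The same formula defines $\mathcal A_\ell^{-1}$ on all of $\mathcal B$. Let $\mathcal A$ be the Fourier multiplier $e^{i\xi^3/12}$. As $\ell\to\infty$, we have $\xi'\to\xi$ and $\ell^2(\xi'-\xi)\to\xi^3/12$, locally uniformly with all derivatives. Hence, for each $\phi\in\mathcal B$,
\begin{equation}\label{eq:airy}
\mathcal A_\ell\phi\to\mathcal A\phi,\qquad\mathcal A_\ell^{-1}\phi\to\mathcal A^{-1}\phi\qquad\text{in the Schwartz space}.
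\end{equation}

\begin{lemma}\label{lem:airy}
Let $\phi\in\mathcal B$ with $\supp\widehat\phi\subset(-\pi\ell,\pi\ell)$. The trace class operator $\phi_{[\ell]}(D)$ has Weyl symbol $(\mathcal A_\ell\phi)_{[\ell]}(|z|^2/2)$. If either $T_g$ or $g^{(1/4)}$ is bounded, then $\lambda(k+\frac n2)$ and $a(t)$ have at most polynomial growth, and
\begin{equation}\label{eq:pairing}
\int\lambda\,\phi_{[\ell]}\,d\nu_0=\int a\,(\mathcal A_\ell\phi)_{[\ell]}\,d\nu_1.
\end{equation}
\end{lemma}

\begin{proof}
For $|\zeta|<1$, put $b=(1-\zeta)/(1+\zeta)$. Mehler's formula says that $\sum_k\zeta^kP_k$ has Weyl symbol $(1+b)^ne^{-b|z|^2}$. (See~\cite[\S5]{Virtanen} for real $\zeta$; both sides are holomorphic in $\zeta$.) The endpoint heat transform of this Gaussian is $e^{-(1-\zeta)|z|^2/2}$. By \eqref{eq:lambda} and Fubini's theorem,
\begin{equation}\label{eq:generating}
\sum_kn_k\lambda(k+\tfrac n2)\zeta^k=\int g\,e^{-(1-\zeta)|z|^2/2}\,dV=\int g^{(1/4)}(1+b)^ne^{-b|z|^2}\,dV.
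\end{equation}
If $a$ is bounded, the right side is at most $\|a\|_\infty(1-|\zeta|)^{-n}$ in modulus. Cauchy's estimates then give a polynomial bound for the eigenvalues. If $T_g$ is bounded, \eqref{eq:sharp} gives a polynomial bound for $a$.

Now put $\zeta=re^{i\xi/\ell}$ with $\frac12\le r<1$. Multiply Mehler's formula by $\widehat\phi(\xi)e^{i\xi(n/2-\ell^3)/\ell}$ and integrate in $\xi$. This shows that $\sum_kr^k\phi_{[\ell]}(k+\frac n2)P_k$ has Weyl symbol
\[
\sigma_r(z)=\int\widehat\phi(\xi)\,e^{i\xi(n/2-\ell^3)/\ell}(1+b)^ne^{-b|z|^2}\,d\xi.
\]
As $r\uparrow1$, the operators converge to $\phi_{[\ell]}(D)$ in trace norm. At $r=1$ we have $b=-i\tan(\xi/2\ell)$ and $1+b=e^{-i\xi/2\ell}/\cos(\xi/2\ell)$. The substitution $\xi\mapsto\xi'$ therefore gives $\sigma_1(z)=(\mathcal A_\ell\phi)_{[\ell]}(|z|^2/2)$.

The same integration applied to \eqref{eq:generating} gives
\[
\sum_kn_k\lambda(k+\tfrac n2)\,r^k\phi_{[\ell]}(k+\tfrac n2)=\int g^{(1/4)}\sigma_r\,dV.
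\]
For $\frac12\le r\le1$ and $\xi\in\supp\widehat\phi$, the function $b$ is smooth, $\operatorname{Re}b\ge0$ and $\partial_\xi b\ne0$. Repeated integration by parts shows that $\sigma_r$ decays faster than every power of $|z|$, uniformly in $r$. We obtain \eqref{eq:pairing} by dominated convergence.
\end{proof}

\subsection*{From averages to pointwise bounds}
\begin{lemma}\label{lem:tauber}
Let $\nu$ be $\nu_0$ or $\nu_1$. Let $f$ be holomorphic for $\operatorname{Re}\zeta>0$ and bounded by a polynomial $\nu$-almost everywhere. Suppose that, for all large $\ell$,
\begin{equation}\label{eq:disc}
|f(\zeta)|\le e^{C\ell}\qquad(|\zeta-\ell^3|\le\ell^2).
\end{equation}
If $\ell^{2-3n}\int f\phi_{[\ell]}\,d\nu$ stays bounded as $\ell\to\infty$ for every $\phi\in\mathcal B$, then $f(t)$ stays bounded as $t\to+\infty$. If all these averages tend to zero, then $f(t)\to0$.
\end{lemma}

\begin{proof}
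Suppose that the conclusion fails. Then there are $t_j\to\infty$ with $|f(t_j)|\ge c>0$, and in the first case we may require $|f(t_j)|\to\infty$. We claim that, for a small fixed $\epsilon\in(0,1)$, we may also require
\begin{equation}\label{eq:doubling}
|f(t)|\le2|f(t_j)|\qquad\text{for real $t$ with }|t-t_j|\le\epsilon t_j^{2/3}.
\end{equation}
Starting at $t_j$, move from the current point $t$ to a real point $t'$ with $|t'-t|\le\epsilon t^{2/3}$ and $|f(t')|>2|f(t)|$, for as long as this is possible. By \eqref{eq:disc}, at most $C_1t_j^{1/3}$ of the points visited lie in $[t_j/2,2t_j]$. The moves from these points have total length at most $2C_1\epsilon t_j$. If $\epsilon<1/(4C_1)$, the process never leaves this interval, and so it stops. We replace $t_j$ by its final point.

Put $\ell_j=t_j^{1/3}$ and $F_j(s)=f(t_j+\ell_js)/f(t_j)$. On the disc $|s|\le\epsilon\ell_j$ we have $\log|F_j|\le C_2\ell_j$, and on its real diameter $|F_j|\le2$. In either half disc, the harmonic measure of the semicircle at $s$ is $O(|s|/(\epsilon\ell_j))$. The two constants theorem gives $|F_j(s)|\le2e^{C_3|s|}$ on the disc. After passing to a subsequence, $F_j$ converges locally uniformly to an entire function $F$. It satisfies $F(0)=1$ and $|F|\le2$ on $\R$.

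For $\phi\in\mathcal B$, we claim that
\[
\frac{\ell_j^{2-3n}}{f(t_j)}\int f\phi_{[\ell_j]}\,d\nu\longrightarrow\frac1{(n-1)!}\int_\R F\phi\,ds.
\]
Substitute $t=t_j+\ell_js$. The range $|s|>\epsilon\ell_j$ contributes $o(1)$, because $f$ has a polynomial bound and $\phi$ is Schwartz. On the remaining range we use \eqref{eq:doubling} and dominated convergence. For $\nu_0$ the integral is a Riemann sum of mesh $1/\ell_j$, and $n_k\sim k^{n-1}/(n-1)!$. This proves the claim.

In both cases the hypothesis makes the limit zero. Since $\mathcal B$ is dense in the Schwartz space, $F=0$. This contradicts $F(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}\,\textup{(i)}]
We check that $a$ and $\lambda$ satisfy \eqref{eq:disc}. Let $|\zeta-\ell^3|\le\ell^2$.

To extend $a$, evaluate the heat integral at the point of $\R^{2n}$ with coordinates $(\sqrt{2\zeta},0,\dots,0)$, and let $\sqrt{2\zeta}=r+ir'$ be complex. The modulus of the heat kernel gains a factor $e^{r'^2}$, so $|a(\zeta)|\le Ce^{r'^2+C|r|^{2/3}}$. Since $r=O(\ell^{3/2})$ and $r'=O(\ell^{1/2})$, this is at most $e^{C\ell}$.

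For $\lambda$, write $\zeta+\frac n2=u+iu'$. Since $t^{1/3}\le\ell+t/\ell^2$, the integral in \eqref{eq:lambda} has modulus at most
\[
Ce^{C\ell}(1-C\ell^{-2})^{-u}\,\Gamma(u)\le e^{C'\ell}\,\Gamma(u).
\]
The product formula for the gamma function gives
\[
\frac{\Gamma(u)^2}{|\Gamma(u+iu')|^2}=\prod_{j\ge0}\Big(1+\frac{u'^2}{(u+j)^2}\Big)\le e^{u'^2/(u-1)}\le e^{2\ell}.
\]
Thus $\lambda$ also satisfies \eqref{eq:disc}.

Suppose that $a$ is bounded, and let $\phi\in\mathcal B$. By \eqref{eq:airy}, the right side of \eqref{eq:pairing} is $O(\ell^{3n-2})$. It is $o(\ell^{3n-2})$ if $a$ vanishes at infinity. Lemma~\ref{lem:tauber}, applied to $\lambda$ and $\nu_0$, shows that $T_g$ is bounded in the first case and compact in the second.

Conversely, suppose that $T_g$ is bounded. Apply \eqref{eq:pairing} with $\phi=\mathcal A_\ell^{-1}\psi$, where $\psi\in\mathcal B$ is fixed. By \eqref{eq:airy}, $\int a\psi_{[\ell]}\,d\nu_1$ is $O(\ell^{3n-2})$, and it is $o(\ell^{3n-2})$ if $T_g$ is compact. We conclude by applying Lemma~\ref{lem:tauber} to $a$ and $\nu_1$.
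\end{proof}

\subsection*{The radial counterexamples}
We may decrease $\omega$, so we assume that $\omega(r)\le r^{1/3}$.

\begin{lemma}\label{lem:radial-block}
Let $\phi\in\mathcal B$ be real and let $\epsilon>0$. For every sufficiently large $\ell$ there is a real radial $f\in C_c^\infty(\C^n)$, supported in $\{|z|\ge1/\epsilon\}$, such that $|f(z)|\le\epsilon\exp(\omega(|z|)|z|^{2/3})$ and
\[
\|T_f-\phi_{[\ell]}(D)\|_{\mathcal S_1}\le\epsilon,\qquad
\sup_z\big|f^{(1/4)}(z)-(\mathcal A\phi)_{[\ell]}(|z|^2/2)\big|\le\epsilon.
\]
\end{lemma}

\begin{proof}
Put $R=\ell^{3/2}/2$, let $\chi$ be the indicator of $\{R\le|w|\le4R\}$, and let $A=\phi_{[\ell]}(D)T_\chi$. By \eqref{eq:lambda}, the $k$th eigenvalue of $1-T_\chi$ is the probability that a gamma variable of mean $k+n$ and scale one lies outside $[\ell^3/8,2\ell^3]$. By Chernoff's bound this is $O(e^{-c\ell^3})$ when $|k+\frac n2-\ell^3|\le\ell^3/2$. For the other $k$ we use the rapid decay of $\phi$. It follows that $\|A-\phi_{[\ell]}(D)\|_{\mathcal S_1}\to0$ as $\ell\to\infty$.

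Since $e^{i\vartheta D}k_w=e^{in\vartheta/2}k_{e^{-i\vartheta}w}$,
\[
A=\iint\widehat\phi(\xi)\,e^{i\xi(n/2-\ell^3)/\ell}\,\chi(w)\,k_{e^{-i\xi/\ell}w}\otimes k_w\,dV(w)\,d\xi.
\]
The rank one operator here corresponds to a pair of radius $|w|$ and angle $|\xi|/(2\ell)$. Fix $\Xi>0$ with $\supp\widehat\phi\subset[-\Xi,\Xi]$. Then $A$ is a block of angle $\beta=\Xi/(2\ell)$, scale $R$ and mass $O(\ell^{3n})$. It is self-adjoint and commutes with the unitary group.

Apply Proposition~\ref{prop:inside} with $\alpha=2\beta$. For large $\ell$ we may take $L=17$, and $\delta R^2/2\sim\Xi^2\ell/64$. Hence $\eta\to0$. On the support of $f$, the modulus $|z|$ is comparable to $\ell^{3/2}$. Thus, on this support and for large $\ell$,
\[
(|z|+1)^2\sin^2\alpha\le C\Xi^2|z|^{2/3}\le\omega(|z|)|z|^{2/3}.
\]
This proves the assertions about $f$ and shows that $\|T_f-\phi_{[\ell]}(D)\|_{\mathcal S_1}\to0$. The estimate for $f^{(1/4)}$ follows from \eqref{eq:weyl}, Lemma~\ref{lem:airy} and \eqref{eq:airy}.
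\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}\,\textup{(ii)}]
Fix $\chi\in C_c^\infty((1,2))$ with integral one, and put $\widehat\phi(\xi)=\Xi^{-1}\chi(\xi/\Xi)e^{-i\xi^3/12}$. Then $\mathcal A\phi(0)=1$, whereas van der Corput's lemma gives $\|\phi\|_\infty=O(\Xi^{-3/2})$ as $\Xi\to\infty$. The same argument applies to $\mathcal A^{-1}$, and both multipliers commute with complex conjugation. Hence there are sequences of real functions $\phi_m\in\mathcal B$ of each of the following two kinds:
\[
\text{(a)}\quad\|\phi_m\|_\infty\le2^{-m},\ \ \mathcal A\phi_m(0)\ge m;\qquad
\text{(b)}\quad\|\mathcal A\phi_m\|_\infty\le2^{-m},\ \ \phi_m(0)\ge m.
\]

In either case, choose $\ell_m$ with $\ell_{m+1}\ge2\ell_m$ and $\ell_m^3-\frac n2\in\mathbb N$. We take $\ell_m$ so large that Lemma~\ref{lem:radial-block} gives a symbol $f_m$ for $\phi_m$ with $\epsilon=2^{-m}$. We also require that $|\phi_m(s)|$ and $|\mathcal A\phi_m(s)|$ be at most $2^{-m}$ for $|s|\ge\ell_m^2/2$. For $j\ne m$, both $(\phi_j)_{[\ell_j]}$ and $(\mathcal A\phi_j)_{[\ell_j]}$ then have modulus at most $2^{-j}$ at $\ell_m^3$.

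The sum $\sum f_m$ is smooth, real and radial, and
\[
\sum_m|f_m(z)|\le\exp(\omega(|z|)|z|^{2/3})\le e^{|z|}.
\]
It is therefore admissible. Its heat transform, its eigenvalues and its action on kernels can be computed term by term.

In case (a), call the sum $g$. The operators $T_{f_m}$ are compact and have norm at most $2^{1-m}$, so $T_g$ is compact. On the sphere $|z|^2=2\ell_m^3$ we have $g^{(1/4)}\ge m-2$.

In case (b), call the sum $h$. The functions $f_m^{(1/4)}$ lie in $C_0(\C^n)$ and are bounded by $2^{1-m}$, so $h^{(1/4)}\in C_0(\C^n)$. The eigenvalue of $T_h$ in degree $\ell_m^3-\frac n2$ is at least $m-2$, so $T_h$ is unbounded.
\end{proof}

\end{document}
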